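\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{thmm}{Theorem}
\theoremstyle{definition}
\newtheorem{defs}[lemma]{Definition}

\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Aff}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cc}{\mathcal}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

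\begin{document}

\title[Generators of tensor powers]{Generators of tensor powers over arbitrary commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a projective module of rank $n$ with $n+t$ generators over a commutative ring. It is proven that any module of rank $N$ obtained from $P$ by a representation of $\GL_n$ has $N+nt$ generators. For polynomial functors, the optimal bounds known over large fields are shown to hold over every commutative ring. This settles the conjecture of First, Lee, May and Spirovski for rings. The proof rests on a Forster theorem for pullbacks of vector bundles to affine schemes and on a gluing argument over $\Spec\Z$. The bound $N+nt$ is also shown to be optimal for non-polynomial functors when $t$ is even, with an explicit list of exceptions.
\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Forster~\cite{Fo}, a projective module of rank $N$ over a noetherian ring of dimension $d$ is generated by $N+d$ elements. A lemma of Swan gives a bound in which the ring plays no role: if an invertible module has $m$ generators, then so does each of its tensor powers (see~\cite[Proposition~1.1]{FLMS}).

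First, Lee, May and Spirovski~\cite{FLMS} studied the problem in higher rank. Let $P$ be a projective $R$-module of rank $n$ with $n+t$ generators. Let $S(P)$ be the module of rank $N$ obtained from $P$ by a representation $S:\GL_n\to\GL_N$, for instance a tensor, symmetric or exterior power. When $R$ contains a field, they deduce from the motivic Forster theorem of Asok, Opie, Shin and Syed~\cite{AOSS} that $S(P)$ has $N+nt$ generators. For a general ring their bound is $N+2nt+1$ \cite[Theorem~6.1]{FLMS}. They conjecture that no field is needed~\cite[Conjecture~6.6]{FLMS}.

Our first main result proves this for all commutative rings. We denote by $\gen M$ the least number of generators of a module $M$.

\begin{thmm}[Generation]
Let $Y$ be a finite product of Grassmannians over $\Z$, of relative dimension $d$, and let $E$ be any vector bundle of rank $N$ on $Y$. Then $\gen f^*E\leq N+d$ for every commutative ring $R$ and every morphism $f:\Spec R\to Y$.

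In particular, suppose $P_1,\ldots,P_r$ are projective $R$-modules such that $P_i$ has rank $n_i$ and $\gen P_i\leq n_i+t_i$. Then
\[
 \gen S(P_1,\ldots,P_r)\leq N+n_1t_1+\cdots+n_rt_r
\]
for every homomorphism of $\Z$-group schemes $S:\GL_{n_1}\times\cdots\times\GL_{n_r}\to\GL_N$.
\end{thmm}

The scheme $Y$ has Krull dimension $d+1$, so the theorem is better by one than a dimension count would suggest. This gain is arithmetic. Over a Dedekind base with non-trivial class group the statement fails already for $d=0$.

The proof has two steps. We first show that Forster's bound holds for pullbacks to affine schemes from any quasi-projective scheme over a field or a discrete valuation ring, with $d$ the dimension of the fibres (Theorem~\ref{pullback}). This step is elementary and needs no smoothness. It solves the problem over each $\Z_{(p)}$. We then glue the local solutions. As in~\cite{AOSS}, we use Morel's computations~\cite{Mo}, but only over $\Q$. There, two solutions differ by an element of the Milnor--Witt group $K_1^{MW}(\Q)$, and these differences can be removed by induction over the primes.

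A few functors admit smaller bounds. Those of~\cite[Theorems~1.2 and~1.3]{FLMS} are proved there over rings containing a field, which in one case has to be large enough. We remove these hypotheses as well.

\begin{thmm}
Let $R$ be any commutative ring, let $P$ be projective of rank $n$ with $\gen P\leq n+t$, and let $S:\GL_n\to\GL_N$ be a homomorphism over $\Z$. Then
\[
 \gen S(P)\leq N+\begin{cases}
 kt,&S\cong\mathrm{id}^{\oplus k},\ k<n,\\
 (n-1)t,&S\cong\Lambda^2,\ n\geq3\text{ odd},\\
 (n-1)t,&S\cong\Lambda^{n-1},\ n\geq4,\\
 nt,&\text{otherwise},
 \end{cases}
\]
where the isomorphisms are up to trivial summands. Moreover, for $P_i$ as above with $r\geq2$ and $n_1\leq\cdots\leq n_r$,
\[
 \gen(P_1\otimes\cdots\otimes P_r)\leq n_1\cdots n_r+\sum_{i<r}n_it_i+t_r\min\{n_1\cdots n_{r-1},n_r\}.
\]
\end{thmm}

For polynomial $S$ and for tensor products these bounds are attained~\cite{FLMS}. Thus, for $k\geq2$, the optimal bound on $\gen P^{\otimes k}$ over all commutative rings is $n^k+nt$.

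The problem of optimal bounds for non-polynomial functors is raised in~\cite[\S1.4]{FLMS}, with $\End P$ as a test case. The next theorem treats even $t$.

\begin{thmm}
Let $S:\GL_n\to\GL_N$ be a homomorphism over $\Z$ and write $U=\C^n$. Suppose that, up to trivial summands, $S_{\C}$ is none of the following:
\begin{itemize}
\item $U^{\oplus a}\oplus(U^\vee)^{\oplus b}$ with $a+b<n$;
\item $\Lambda^2U$ or its dual, with $n$ odd;
\item $\Lambda^{n-1}U$ or its dual.
\end{itemize}
Then for every even $t$ the bound $N+nt$ is attained on a smooth algebra over any prescribed field.
\end{thmm}

The conjecture of~\cite{FLMS} also has a version for global sections on non-affine schemes. We do not prove that version.

Here is the plan of the paper. Section~\ref{prelim} fixes notation for Grassmannians. Section~\ref{forster} proves Forster's bound for pullbacks. In Section~\ref{space} we introduce a space of generators and study it over $\Q$. Section~\ref{main} proves the Generation Theorem. The second and third theorems are proved in Sections~\ref{exterior} and~\ref{sharp}. Appendix~\ref{facts} states the results from motivic homotopy theory that we use, and Appendix~\ref{further} contains examples and remaining questions.

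All rings are commutative, and all projective modules are finitely generated of constant rank.

\section{Projective modules and Grassmannians}\label{prelim}

We begin with the universal modules and with a convenient cover of their base.

Let $\Gr(n,m)$ be the Grassmannian of rank $n$ quotients of $\Z^m$, with universal quotient $Q$. If $P$ is projective of rank $n$ over $R$, a surjection $R^m\to P$ defines a morphism $f:\Spec R\to\Gr(n,m)$ with $f^*Q\cong P$. A homomorphism $S:\prod_i\GL_{n_i}\to\GL_N$ acts on vector bundles through their transition functions, and this operation commutes with pullback. Hence $S(P_1,\ldots,P_r)$ is pulled back from
\begin{equation}\label{Y}
 Y=\prod_{i=1}^r\Gr(n_i,n_i+t_i),
\end{equation}
which is smooth and projective over $\Z$ of relative dimension $d=\sum n_it_i$.

\begin{defs}
A \emph{Jouanolou device} of a scheme $Z$ is a torsor $J\to Z$ under a vector bundle such that $J$ is affine.
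\end{defs}

Every quasi-projective $\Z$-scheme has a Jouanolou device~\cite{Jo}. Any morphism from an affine scheme to $Z$ lifts to $J$, because torsors under vector bundles on affine schemes are trivial.

\begin{lemma}\label{cells}
Suppose $d\geq1$. The scheme~\eqref{Y} has an open cover $\Omega_0,\ldots,\Omega_l$ with $\Omega_j\cong\Aff^d_{\Z}$ such that, for $j\geq1$,
\[
 \Omega_j\cap(\Omega_0\cup\cdots\cup\Omega_{j-1})=(\Aff^{c_j}\setminus0)\times\Aff^{d-c_j}.
\]
Here $1\leq c_j<d$ for $j<l$, and $c_l=d$. Every vector bundle on $Y$ is trivial on each $\Omega_j$.
\end{lemma}

\begin{proof}
Consider first $\Gr(n,n+t)$. For $I=\{i_1<\cdots<i_n\}$ let $\Omega_I$ be the affine space of $n\times(n+t)$ matrices having the identity in the columns $I$. Order the sets $I$ lexicographically. For a point $y$, the least $I$ with $y\in\Omega_I$ is the set of pivots of its echelon form. Therefore $\Omega_I\setminus\bigcup_{I'<I}\Omega_{I'}$ is defined by the vanishing of the entries to the left of the pivots. This is a coordinate subspace of codimension $\sum_a(i_a-a)$. The codimension is $0$ only for the first $I$, and $nt$ only for the last.

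For a product, take products of these charts and order the tuples of index sets lexicographically. The least chart containing a point is the product of the least charts of its components, so the codimensions add. The last assertion is the Quillen--Suslin theorem over a principal ideal domain~\cite[Chapter~V]{La}.
\end{proof}

\section{Forster's bound for pullbacks}\label{forster}

In this section $A$ is a noetherian ring with finitely many prime ideals, such as a field or $\Z_{(p)}$. For a scheme $Z$ of finite type over $A$, let $\delta(Z)$ be the largest dimension of a fibre of $Z\to\Spec A$. We set $\delta(\emptyset)=-\infty$.

The first two lemmas are Forster's argument with a twist by an ample bundle. In both, $T$ is quasi-projective over $A$, $\cc A$ is an ample line bundle on $T$, and $E$ is a vector bundle of rank $N$ on $T$.

\begin{lemma}\label{avoid}
Let $y_1,\ldots,y_s$ be distinct points of $T$, and let $F_i$ be a proper subspace of the fibre $E(y_i)$. For some $m\geq1$ there is a section of $E\otimes\cc A^m$ whose value at each $y_i$ lies outside $F_i\otimes\cc A^m(y_i)$.
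\end{lemma}

\begin{proof}
Order the points so that $y_i$ is not in the closure of $\{y_1,\ldots,y_{i-1}\}$, and let $\cc I_i$ be the ideal of this closure. Choose $m$ such that all the sheaves $\cc I_iE\otimes\cc A^m$ are globally generated. Suppose a section has the required property at $y_1,\ldots,y_{i-1}$ but not at $y_i$. Add to it a section of $\cc I_iE\otimes\cc A^m$ that has the property at $y_i$. The sum has the property at $y_1,\ldots,y_i$.
\end{proof}

\begin{lemma}\label{twisted}
Let $W\subset T$ be closed with $\delta(W)\leq d$. There are morphisms $s_i:\cc A^{-m_i}\to E$, where $i\geq1$ and $m_i\geq1$, with the following property. For $j\geq0$ and $k\geq1$, the closed set $W_{j,k}\subset W$ on which $(s_1,\ldots,s_j)$ has corank at least $k$ satisfies
\[
 \delta(W_{j,k})\leq d+N-j-k.
\]
In particular, $(s_1,\ldots,s_{N+d})$ is surjective at every point of $W$.
\end{lemma}

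\begin{proof}
The inequality is clear for $j=0$. Suppose $s_1,\ldots,s_j$ are given. The fibres of the sets $W_{j,k}$ have finitely many irreducible components in all. By Lemma~\ref{avoid} there is $s_{j+1}$ which lowers the corank at the generic point of each of them.

Suppose a fibre of $W_{j+1,k}\subset W_{j,k}$ has an irreducible component $Z$ of dimension $d+N-j-k$. Then $Z$ is a component of the corresponding fibre of $W_{j,k}$. The corank at its generic point has been lowered, so $Z\subset W_{j,k+1}$. This contradicts the bound for $\delta(W_{j,k+1})$.
\end{proof}

The twists $\cc A^{-m_i}$ need not become trivial on an affine scheme. We remove them by working on a product with projective space.

\begin{theorem}\label{pullback}
Let $Y$ be any quasi-projective $A$-scheme with $\delta(Y)\leq d$, and let $E$ be a vector bundle of rank $N$ on $Y$. Then $\gen f^*E\leq N+d$ for every morphism $f:X=\Spec R\to Y$.
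\end{theorem}

\begin{proof}
Apply Lemma~\ref{twisted} to $\cc O_Y$ and take powers of the resulting sections. We obtain an ample line bundle $\cc L$ and sections $h_0,\ldots,h_d$ of $\cc L$ such that the sets
\[
 H_0=Y,\qquad H_j=\{h_0=\cdots=h_{j-1}=0\}
\]
satisfy $\delta(H_j)\leq d-j$. In particular, $H_{d+1}=\emptyset$. Let $\PP^j\subset\PP^d$ be the subspace on which the coordinates with index greater than $j$ vanish. Put
\[
 T=Y\times\PP^d,\qquad \cc A=\cc L\boxtimes\cc O(1),\qquad W=\bigcup_{j=0}^dH_j\times\PP^j.
\]
Then $\delta(W)\leq d$. Lemma~\ref{twisted} gives a morphism
\[
 \varphi:\bigoplus_{i=1}^{N+d}\cc A^{-m_i}\longrightarrow\mathrm{pr}_Y^*E
\]
which is surjective on an open neighbourhood $T'$ of $W$. It suffices to lift $f$ to a morphism $\tilde f:X\to T'$ with $\tilde f^*\cc A$ trivial, for then $\tilde f^*\varphi$ is a surjection $R^{N+d}\to f^*E$.

Set
\[
 U_j=\{h_j\neq0\}\setminus\mathrm{pr}_Y\bigl((Y\times\PP^j)\setminus T'\bigr).
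\]
This set is open because $\PP^j$ is proper, and $U_j\times\PP^j\subset T'$. It contains $H_j\setminus H_{j+1}$, so $U_0,\ldots,U_d$ cover $Y$.

Cover $X$ by finitely many principal open sets $D(a)$, each contained in some $f^{-1}(U_{j(a)})$. As $h_{j(a)}$ is invertible on $D(a)$, there are $k\geq1$ and sections $\nu_a\in a\,\Gamma(X,f^*\cc L^{-1})$ with $\nu_ah_{j(a)}=a^k$. Write $1=\sum_ac_aa^k$ with $c_a\in R$, and put
\[
 \lambda_j=\sum_{j(a)=j}c_a\nu_a\in\Gamma(X,f^*\cc L^{-1}).
\]
Then $\sum_j\lambda_jh_j=1$, and $\lambda_j$ vanishes at every point outside $f^{-1}(U_j)$. We obtain a morphism
\[
 \tilde f=(f,[\lambda_0:\cdots:\lambda_d]):X\to T,\qquad \tilde f^*\cc A\cong f^*\cc L\otimes f^*\cc L^{-1}\cong\cc O_X.
\]
Given $x\in X$, let $j$ be the largest index with $\lambda_j(x)\neq0$. Then $\tilde f(x)\in U_j\times\PP^j\subset T'$, as required.
\end{proof}

\section{The space of generators}\label{space}

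From now on $Y$ is the scheme~\eqref{Y}, $J\to Y$ is a Jouanolou device, and $E$ is a vector bundle of rank $N\geq1$ on $Y$. The labels (A1)--(A7) refer to Appendix~\ref{facts}.

Fix $g\geq N$. Let $\cc V\to Y$ be the scheme of surjections $\cc O^g\to E$. It is open in a vector bundle over $Y$, hence smooth over $Y$. Let $V$ be the $\Z$-scheme of $N\times g$ matrices of rank $N$, with base point $e=(1_N\ \,0)$.

\begin{defs}
The \emph{space of $g$ generators of $E$} over an open set $U\subset Y$ is
\[
 \cc S(U)=\Map_{\cc H(Y)}(U,\cc V),
\]
where $\cc H(Y)$ is the $\infty$-category of motivic spaces over $Y$.
\end{defs}

By (A1), $\cc S$ satisfies Zariski descent, and a surjection $\cc O^g\to E$ on $J\times_YU$ determines a point of $\cc S(U)$. Also, a trivialization of $E|_U$ gives equivalences
\begin{equation}\label{local}
 \cc S(U')\simeq\Map_{\cc H(\Z)}(U',V),
\end{equation}
natural in the open set $U'\subset U$.

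\begin{lemma}\label{realize}
If $\cc S(Y)$ is non-empty, then $\gen f^*E\leq g$ for every $f:\Spec R\to Y$.
\end{lemma}

\begin{proof}
Let $\cc V'\to\cc V$ be a Jouanolou device. The tautological surjection splits on $\cc V'$, so $E_{\cc V'}\oplus K\cong\cc O^g$, where $K$ is its kernel. A point of $\cc S(Y)$ gives a morphism $s:J\to\cc V'$ in $\cc H(\Z)$ which commutes up to homotopy with the projections to $Y$. By (A3), the composite
\[
 J\xrightarrow{\ s\ }\cc V'\xrightarrow{(E,K)}B\GL_N\times B\GL_{g-N}
\]
classifies a pair of vector bundles $(E_J,K')$ on $J$. Its composite with the direct sum map to $B\GL_g$ is homotopic to the constant map. Using (A3) again, we get $E_J\oplus K'\cong\cc O_J^g$. It remains to lift $f$ to $J$.
\end{proof}

{\bf For the rest of this section $g=N+d$ and $d\geq2$.} For an open set $U\subset Y$ put $\cc S_{\Q}(U)=\operatorname{colim}_n\cc S(U[1/n])$. For $c\geq0$ put
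\[
 M_0=\Map_{\cc H(\Q)}(\Spec\Q,V_{\Q}),\qquad M_c=\Map_{\cc H(\Q)}(\Aff^c\setminus0,V_{\Q})\quad(c\geq1).
\]
These spaces are pointed by the constant map $e$. Let $\iota:\Aff^{d+1}\setminus0\to V$ send a row $v$ to the block matrix $\diag(1_{N-1},v)$. By (A4) we have a pointed morphism over $\Z$
\[
 S^1\wedge(\Aff^d\setminus0)\wedge\Gm\simeq\Aff^{d+1}\setminus0\xrightarrow{\ \iota\ }V.
\]
For a non-empty open set $B\subset\Spec\Z$, every unit $u\in\cc O(B)^\times$ therefore defines a loop
\[
 \ell(u)\in\pi_1\bigl(\Map_{\cc H(\Z)}((\Aff^d\setminus0)_B,V),e\bigr).
\]
These loops are compatible with shrinking $B$. By (A2) we obtain $\ell(u)\in\pi_1M_d$ for all $u\in\Q^\times$.

\begin{lemma}\label{connected}
The space $M_c$ is connected for $c\leq d$ and simply connected for $c<d$. There is a surjective homomorphism $K_1^{MW}(\Q)\to\pi_1M_d$ taking $[u]$ to $\ell(u)$.
\end{lemma}

\begin{proof}
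By (A6), $V_{\Q}$ is $\Aff^1$-$(d-1)$-connected. Since $d\geq2$, the space $M_0$ is connected and simply connected. For $c\geq1$, evaluation at the base point is a map $M_c\to M_0$ with a section. Its fibre is the space of pointed maps. Thus (A4) and (A5) give
\[
 \pi_jM_c\cong[S^{j+c-1}\wedge\Gm^{\wedge c},V_{\Q}]_*,\qquad j=0,1,
\]
and this set is trivial when $j+c-1<d$. The first assertion follows.

We also get $\pi_1M_d\cong(\pi_d^{\Aff^1}V_{\Q})_{-d}(\Q)$. By (A6), $\iota$ induces an epimorphism on $\pi_d^{\Aff^1}$. Contraction and evaluation at a field are exact, so $\iota$ induces a surjection
\[
 K_1^{MW}(\Q)\cong[S^d\wedge\Gm^{\wedge d},S^d\wedge\Gm^{\wedge(d+1)}]_*\longrightarrow\pi_1M_d.
\]
It takes $[u]$ to $\ell(u)$ by (A5).
\end{proof}

In the notation of Lemma~\ref{cells}, put $Y^\circ=\Omega_0\cup\cdots\cup\Omega_{l-1}$ and $\Omega=\Omega_l$. Then $Y=Y^\circ\cup\Omega$ and $Y^\circ\cap\Omega=\Aff^d\setminus0$.

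\begin{proposition}\label{punctured}
The space $\cc S_{\Q}(Y^\circ)$ is non-empty and connected.
\end{proposition}

\begin{proof}
Put $Y_j=\Omega_0\cup\cdots\cup\Omega_j$. By~\eqref{local}, (A2) and homotopy invariance, $\cc S_{\Q}(\Omega_j)\simeq M_0$ and $\cc S_{\Q}(\Omega_j\cap Y_{j-1})\simeq M_{c_j}$. Zariski descent gives a homotopy pullback
\[
 \cc S_{\Q}(Y_j)\simeq\cc S_{\Q}(Y_{j-1})\times_{M_{c_j}}M_0.
\]
For $j<l$ we have $c_j<d$, so $M_{c_j}$ is simply connected. A homotopy pullback of non-empty connected spaces over a simply connected space is non-empty and connected. The claim follows by induction on $j$.
\end{proof}

\section{Generation Theorem}\label{main}

We need one arithmetic fact. Its proof is the induction over primes that Tate used to compute $K_2(\Q)$ \cite[\S11]{Mi}. Write $K=K_1^{MW}(\Q)$, and let $K_{(p)}\subset K$ be the subgroup generated by the symbols $[u]$ with $u\in\Z_{(p)}^\times$.

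\begin{lemma}\label{approx}
Suppose $a_p\in K$ is given for each prime $p$, and $a_p\in K_{(p)}$ for almost all $p$. Then there is $a\in K$ with $a-a_p\in K_{(p)}$ for all $p$.
\end{lemma}

\begin{proof}
We use the relations (A7). We first show that
\begin{equation}\label{euclid}
 K=K_{(p)}+\sum_{0<c<p}\Z\,[cp].
\end{equation}
Let $u,v,w,b$ denote units of $\Z_{(p)}$. As $\langle u\rangle[v]=[uv]-[u]$, the subgroup $K_{(p)}$ is stable under the operators $\langle u\rangle$. Put $K'=K_{(p)}+\sum_u\Z\langle u\rangle[p]$. The identities
\[
 \langle p\rangle[u]=[u]+(\langle u\rangle-1)[p],\qquad\langle p\rangle[p]=\langle-1\rangle[p]
\]
show that $K'$ is stable under $\langle p\rangle$, hence under $\langle x\rangle$ for all $x\in\Q^\times$. The elements $x$ with $[x]\in K'$ therefore form a subgroup of $\Q^\times$. It contains $p$ and all the units $u$, so $K'=K$.

Now let $w=1-pb$. The Steinberg relation gives
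\[
 0=(\langle w\rangle-1)[pb]=(\langle w\rangle-1)[b]+\langle b\rangle(\langle w\rangle-1)[p].
\]
Hence $\langle w\rangle$ fixes the class of $[p]$ in $K/K_{(p)}$. Such $w$ generate the group $1+p\Z_{(p)}$, since an element of $1+p^2\Z_{(p)}$ takes this form after division by $1-p$. So if $u\equiv c\pmod p$ with $0<c<p$, then
\[
 \langle u\rangle[p]\equiv\langle c\rangle[p]\equiv[cp]\pmod{K_{(p)}}.
\]
This proves~\eqref{euclid}.

If $a_p\in K_{(p)}$ for all $p$, take $a=0$. Otherwise we use induction on the largest $p$ with $a_p\notin K_{(p)}$. By~\eqref{euclid} there is $a'\in\sum_c\Z[cp]$ with $a_p-a'\in K_{(p)}$. We have $a'\in K_{(q)}$ for every prime $q>p$. Apply the induction hypothesis to the family $(a_q-a')_q$ and add $a'$ to the result.
\end{proof}

We can now glue the local solutions given by Theorem~\ref{pullback}.

\begin{theorem}[Generation]\label{generation}
Let $E$ be a vector bundle of rank $N$ on the scheme~\eqref{Y}. Then $\gen f^*E\leq N+d$ for every $f:\Spec R\to Y$. In particular,
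\[
 \gen S(P_1,\ldots,P_r)\leq N+\sum_in_it_i
\]
for every $S:\prod_i\GL_{n_i}\to\GL_N$ and all projective $R$-modules $P_i$ of rank $n_i$ with $\gen P_i\leq n_i+t_i$.
\end{theorem}

\begin{proof}
If $d=0$, then $Y=\Spec\Z$ and $E$ is free. Otherwise, by Lemma~\ref{realize}, it suffices to show that $\cc S(Y)\neq\emptyset$ for $g=N+d$.

Suppose $d=1$, so that $Y=\PP^1=\Omega_0\cup\Omega_1$. Trivialize $E$ on both charts and take the constant surjection $e$ on each. On the overlap, in one of the trivializations, the two surjections are $e$ and
\[
 (\tau\ \,0)=e\cdot\diag(\tau,\det\tau^{-1}),\qquad\tau\in\GL_N(\Z[x^{\pm1}]).
\]
The last matrix is a product of elementary matrices. For $N=1$ this is Whitehead's lemma. For $N\geq2$ it is Suslin's theorem that $\SL_k(\Z[x^{\pm1}])$ is generated by elementary matrices when $k\geq3$~\cite{Su}. The two surjections are therefore $\Aff^1$-homotopic, and they glue to a point of $\cc S(Y)$.

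Now suppose $d\geq2$, and trivialize $E$ on $\Omega$. For a non-empty open set $B\subset\Spec\Z$, let $\cc F(B)$ be the homotopy fibre of the restriction map
\[
 \cc S(Y^\circ_B)\longrightarrow\cc S((Y^\circ\cap\Omega)_B)\simeq\Map_{\cc H(\Z)}((\Aff^d\setminus0)_B,V)
\]
over the constant map $e$. Then $\cc F$ satisfies Zariski descent on $\Spec\Z$. The constant map extends to $\Omega_B$, so there is a map $\cc F(B)\to\cc S(Y_B)$. We shall show that $\cc F(\Spec\Z)\neq\emptyset$.

Let $\Pi=\operatorname{colim}_B\pi_0\cc F(B)$. For a prime $p$, let $\Pi_p\subset\Pi$ be the set of classes that have a representative on some $B$ containing $p$.

We claim that $\Pi_p\neq\emptyset$. By Theorem~\ref{pullback} with $A=\Z_{(p)}$, there is a surjection $\cc O^g\to E$ on $J_{\Z_{(p)}}$. It extends to a surjection on $J_B$ for some $B$ containing $p$, and so defines a point $\sigma\in\cc S(Y_B)$. Since $J\to Y$ has a section over $\Omega$, the restriction of $\sigma$ to $\Omega_B$ is represented by a morphism of schemes $\Aff^d_B\to V$. This morphism is $\Aff^1$-homotopic to its value $v\in V(\cc O(B))$ at the origin. The ring $\cc O(B)$ is Euclidean and $g>N$, so elementary column operations take $v$ to $e$. Thus $\sigma|_{\Omega_B}$ is homotopic to $e$, and $\sigma|_{Y^\circ_B}$ lifts to $\cc F(B)$. This proves the claim.

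The fundamental group of the base of a fibration acts on the components of the fibre. In the colimit over $B$ we get an action of $\pi_1M_d$ on $\Pi$. It is transitive by Proposition~\ref{punctured}. By Lemma~\ref{connected}, $K$ acts transitively on $\Pi$. If $u\in\Z_{(p)}^\times$, then $\ell(u)$ is defined on a neighbourhood of $p$. It follows that $K_{(p)}$ preserves $\Pi_p$.

Choose $\gamma\in\Pi$. It lies in $\Pi_p$ for almost all $p$. By transitivity there are $a_p\in K$, almost all zero, with $a_p\gamma\in\Pi_p$. Take $a$ as in Lemma~\ref{approx}. Then $a\gamma\in\Pi_p$ for every $p$.

Represent $a\gamma$ by a point of $\cc F(B)$, and let $p\notin B$. There is another representative on an open set containing $p$. The two are homotopic on a non-empty open set $B'\subset B$. Restrict the second one to $B'\cup\{p\}$. This open set meets $B$ exactly in $B'$, so descent gives a representative of $a\gamma$ on $B\cup\{p\}$. Only finitely many primes lie outside $B$. Repeating this step, we reach a point of $\cc F(\Spec\Z)$.

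The second assertion follows from the first by Section~\ref{prelim}.
\end{proof}

\section{Exterior powers and tensor products}\label{exterior}

The exterior square in odd rank needs a separate argument, since its bound is smaller than $N+d$. We construct generators over the ring of Laurent series $D=\Z((z))$ and then remove the variable $z$. The ring $D$ is a principal ideal domain, and $z$ and all $z^j-1$, $j\geq1$, are units in it.

For an affine $\Z$-scheme $G$ write $L_0G(R)=G(R[z^{\pm1}])$ and $LG(R)=G(R((z)))$. We regard these as presheaves on the smooth $Y$-schemes $\Spec R$. The comparison of loop groups in the next lemma is due to Bachmann~\cite{Ba}. We include a proof for our base.

\begin{lemma}\label{loops}
If $G=\GL_k\times\Aff^j$, then $L_0G\to LG$ is a motivic equivalence.
\end{lemma}

\begin{proof}
Scalar multiplication contracts $L_0\Aff^j$ and $L\Aff^j$, so we may take $G=\GL_k$. Put $G_0^+(R)=G(R[z])$ and $G^+(R)=G(R[[z]])$. The substitution $z\mapsto\lambda z$ is an $\Aff^1$-deformation retraction of each of these presheaves onto $G$. So $G_0^+\to G^+$ is a motivic equivalence.

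The multiplication map $L_0G\times^{G_0^+}G^+\to LG$ is injective, because $L_0G\cap G^+=G_0^+$. To see that it is surjective, let $\gamma\in LG(R)$. By Beauville--Laszlo gluing~\cite{BL} there is a projective $R[z]$-module with trivializations over $R[z^{\pm1}]$ and $R[[z]]$ that differ by $\gamma$. A projective $R[z]$-module which becomes free after inverting a monic polynomial is free (the affine Horrocks theorem~\cite[Chapter~V]{La}). A basis gives the required factorization of $\gamma$.

The action of $G_0^+$ is free. Hence $L_0G\to LG$ is the homotopy colimit of the map of bar constructions
\[
 L_0G\times(G_0^+)^\bullet\times G_0^+\longrightarrow L_0G\times(G_0^+)^\bullet\times G^+.
\]
The lemma follows from (A1).
\end{proof}

\begin{proposition}\label{laurent}
Let $E$ be a vector bundle on $Y$. If $E_D$ is generated by $g$ global sections on $Y_D$, then $\gen f^*E\leq g$ for every $f:\Spec R\to Y$.
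\end{proposition}

\begin{proof}
For a smooth $Y$-scheme $\Spec R$, let $F_0(R)$ and $F(R)$ be the sets of surjections
\[
 R[z^{\pm1}]^g\to E_R\otimes_RR[z^{\pm1}],\qquad R((z))^g\to E_R\otimes_RR((z))
\]
whose kernels become free Zariski locally on $\Spec R$. Evaluation at $z=1$ and extension of scalars give morphisms of presheaves $\cc V\leftarrow F_0\to F$.

We claim that $F_0\to F$ is an equivalence in $\cc H(Y)$. By (A1) this can be checked over each $\Omega_j$, where $E$ is trivial. Let $G=\GL_g$, and let $H\subset G$ be the stabilizer of $e$. As a scheme, $H$ is the product of $\GL_{g-N}$ and an affine space. The rule $\gamma\mapsto e\gamma$ defines monomorphisms
\[
 L_0H\backslash L_0G\to F_0,\qquad LH\backslash LG\to F.
\]
They are Zariski locally surjective by the condition on kernels. Both actions are free, so $F_0\to F$ is locally equivalent to the homotopy colimit of $(L_0H)^\bullet\times L_0G\to(LH)^\bullet\times LG$. The claim follows from Lemma~\ref{loops}.

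The given sections define a surjection $\cc O^g\to E_D$. Its kernel is free on each $(\Omega_j)_D=\Aff^d_D$ by the Quillen--Suslin theorem. Through the maps $R\otimes_{\Z}D\to R((z))$ it gives compatible elements of all the sets $F(R)$. We obtain morphisms $Y\to F\simeq F_0\to\cc V$ in $\cc H(Y)$, and Lemma~\ref{realize} applies.
\end{proof}

The polynomial argument in the following proof is the one used by Forbes and Shpilka~\cite{FS} to detect matrices of low rank.

\begin{lemma}\label{alternating}
Let $n=2s+1\geq3$ and $m=n+t$. The bundle $\Lambda^2Q$ on $\Gr(n,m)_D$ is generated by $\binom n2+(n-1)t$ global sections.
\end{lemma}

\begin{proof}
Identify the dual of $\Lambda^2(D^m)$ with the module $\Alt_m$ of polynomials $\sum_{0\leq i,j<m}a_{ij}x^iy^j$ whose coefficient matrix is alternating. The polynomial
\[
 \Phi=\prod_{i=1}^s(y-z^ix)(x-z^iy)
\]
is symmetric and has degree $2s$ in each variable. Multiplication by $\Phi$ maps $\Alt_{t+1}$ into $\Alt_m$, and it is injective over every residue field of $D$. Its image $I$ is therefore a direct summand. The annihilator $I^\perp\subset\Lambda^2(D^m)$ is free of rank
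\[
 \binom m2-\binom{t+1}2=\binom n2+(n-1)t.
\]

Suppose $I^\perp$ fails to generate $\Lambda^2Q$ at a point with residue field $k$. Then there is a non-zero $\psi\in I\otimes_Dk$ which factors through the fibre of $\Lambda^2Q$. Its matrix has rank $\rho\leq n$. Write
\[
 \psi=\sum_{a=1}^\rho p_a(x)q_a(y),
\]
where the $p_a$ are non-zero and the $q_a$ are monic of distinct degrees $e_a$. We have $\psi(x,z^ix)=0$ for $-s\leq i\leq s$. For $i\neq0$ this holds because $\Phi$ divides $\psi$, and for $i=0$ because $\psi$ is alternating.

Consider the square matrix $(q_a(z^ix))$ with $-s\leq i<-s+\rho$. The coefficient of $x^{\sum e_a}$ in its determinant is a power of $z$ times the Vandermonde determinant of the elements $z^{e_a}$. These elements are distinct in $k$. The matrix is thus invertible over $k(x)$, and all $p_a$ vanish. This is a contradiction.
\end{proof}

Together with Theorem~\ref{generation}, the next statement gives the second theorem of the introduction. Note that each trivial summand of rank one adds one to $N$ and needs one more generator.

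\begin{theorem}\label{optimal}
Let $R$ be any ring, and let $P$ be projective of rank $n$ with $\gen P\leq n+t$. Then:
\begin{enumerate}
\item $\gen P^{\oplus k}\leq kn+kt$;
\item $\gen\Lambda^2P\leq\binom n2+(n-1)t$ if $n\geq3$ is odd;
\item $\gen\Lambda^{n-1}P\leq n+(n-1)t$ if $n\geq2$.
\end{enumerate}
Moreover, for $P_1,\ldots,P_r$ as in Theorem~\ref{generation} with $r\geq2$,
\[
 \gen(P_1\otimes\cdots\otimes P_r)\leq n_1\cdots n_r+\sum_{i<r}n_it_i+t_r\min\{n_1\cdots n_{r-1},n_r\}.
\]
\end{theorem}

\begin{proof}
Statement (1) is clear, and (2) follows from Lemma~\ref{alternating} and Proposition~\ref{laurent}.

Statement (3) is elementary (cf.~\cite[Section~7]{FLMS}). Let $x_1,\ldots,x_{n+t}$ generate $P$. Let $\sigma_j$ be the sum of the elements $x_{i_1}\wedge\cdots\wedge x_{i_{n-1}}$ with $i_1<\cdots<i_{n-1}$ and $\sum i_a=j$. There are $(n-1)(t+1)+1=n+(n-1)t$ such sums. Over a residue field, a non-zero functional on $\Lambda^{n-1}P$ is decomposable. Its values on the wedges are thus the maximal minors of a matrix of rank $n-1$. Among the non-zero minors, the one on the pivot columns is the only one with the least index sum. So the functional does not vanish on all $\sigma_j$, and the $\sigma_j$ generate.

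Finally, put $P'=P_1\otimes\cdots\otimes P_{r-1}$. The module $P'\otimes P_r$ is a quotient of $(P')^{\oplus(n_r+t_r)}$. Apply Theorem~\ref{generation} to both modules, regarding the second as a functor of $P_1,\ldots,P_{r-1}$, and take the smaller bound.
\end{proof}

\section{Non-polynomial functors}\label{sharp}

As in~\cite{FLMS}, we obtain lower bounds from Segre classes. We show that the top class is non-zero by writing it as a Gaussian integral. For $n=1$ this amounts to Hunter's theorem on the positivity of complete symmetric polynomials of even degree~\cite{Hu}.

Let $W$ be a complex representation of $\GL_n$ with weights $w_1,\ldots,w_N$, regarded as linear forms in $x=(x_1,\ldots,x_n)$. Choose a $U(n)$-invariant Hermitian product on $W$. The \emph{moment map} sends $v\in W$ to the Hermitian matrix $\mu(v)$ such that $\tr(X\mu(v))=(Xv,v)$ for all $X\in\mathfrak{gl}_n(\C)$. Let $\rho(W)$ be the largest rank of $\mu(v)$. We write $h_k$ and $s_\lambda$ for the complete symmetric and Schur polynomials.

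\begin{lemma}\label{gauss}
If $\rho(W)=n$ and $t$ is even, then the coefficient of $s_{(t^n)}(x)$ in $h_{nt}(w_1(x),\ldots,w_N(x))$ is positive.
\end{lemma}

\begin{proof}
Let $v$ be a standard complex Gaussian vector in $W$, and let $X=\diag(x)$. In an orthonormal basis of weight vectors, $\tr(X\mu(v))=\sum_aw_a(x)|v_a|^2$. The $v_a$ are independent and $\mathbb E|v_a|^{2j}=j!$. Hence
\[
 \mathbb E\bigl[\tr(X\mu(v))^k\bigr]=k!\,h_k(w_1(x),\ldots,w_N(x)).
\]
Regard $s_\lambda$ as a character of $\GL_n$, extended to all matrices. Schur--Weyl duality gives $(\tr Z)^k=\sum_\lambda f^\lambda s_\lambda(Z)$ with $f^\lambda>0$, where $\lambda$ runs over the partitions of $k$ with at most $n$ parts. Schur's lemma gives
\[
 \int_{U(n)}s_\lambda(Xu\mu u^{-1})\,du=\frac{s_\lambda(X)s_\lambda(\mu)}{s_\lambda(1_n)}.
\]
The distribution of $\mu(v)$ is invariant under unitary conjugation. It follows that the coefficient of $s_\lambda(x)$ is a positive multiple of $\mathbb E[s_\lambda(\mu(v))]$. For $\lambda=(t^n)$ this is $\mathbb E[(\det\mu(v))^t]$. The function $\det\mu$ is real, continuous and not identically zero, so the expectation is positive.
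\end{proof}

Call $W$ \emph{exceptional} if, up to trivial summands, it is in the list in the third theorem of the introduction.

\begin{lemma}\label{rank}
If $W$ is not exceptional, then $\rho(W)=n$.
\end{lemma}

\begin{proof}
The moment map of an orthogonal direct sum is the sum of the moment maps. We may diagonalize the two terms independently, make their supports as disjoint as possible, and rescale one of them generically. This gives
\begin{equation}\label{sum}
 \rho(W_1\oplus W_2)\geq\min\{n,\rho(W_1)+\rho(W_2)\}.
\end{equation}

Let $W$ be irreducible and non-trivial. Let $\Xi$ be a set of permutations of its highest weight, no two of which differ by a root. For unit vectors $v_\xi$ of these weights,
\[
 \mu\Bigl(\sum_{\xi\in\Xi}c_\xi v_\xi\Bigr)=\sum_{\xi\in\Xi}|c_\xi|^2\diag(\xi).
\]
For generic $c_\xi$, the rank of this matrix is the size of the union of the supports of the $\xi$. We build $\Xi$ from a permutation $\xi_0$ with support $\{1,\ldots,k\}$.

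Suppose $\xi_0$ has an entry of absolute value at least $2$. Take $\xi_0$ and the weights obtained by moving this entry to each zero position. We get $\rho(W)=n$.

Otherwise the non-zero entries are $\pm1$. If $k=1$, then $W$ is $U$ or $U^\vee$, and $\rho(W)\geq1$. Let $k\geq2$. Group the zero positions into pairs $(k+1,k+2),(k+3,k+4),\ldots$. Take $\xi_0$ and, for each pair, the weight obtained by moving the first two entries to that pair. Any two of these differ in four positions. Their supports cover every position, except for position $n$ when $n-k$ is odd. In that case we can add one more weight in two situations.
\begin{itemize}
\item If both signs occur, arrange that $\xi_0$ begins with $(1,-1)$. Replace these entries by $(-1,0)$ and put $1$ in position $n$.
\item If only one sign occurs and $3\leq k\leq n-2$, move the second and third entries of $\xi_0$ to positions $k+1$ and $n$.
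\end{itemize}
The new weight differs from each of the others in at least three positions, so $\rho(W)=n$. The remaining cases are $\Lambda^2U$ with $n$ odd, $\Lambda^{n-1}U$, and their duals. For these we have obtained $\rho(W)\geq n-1$. The lemma now follows from~\eqref{sum}.
\end{proof}

\begin{theorem}\label{attained}
Let $S:\GL_n\to\GL_N$ be a homomorphism over $\Z$ such that $S_{\C}$ is not exceptional, and let $t$ be even. Let $P$ be the pullback of $Q$ to a Jouanolou device of $\Gr(n,n+t)$ over any field. Then $\gen S(P)=N+nt$.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{generation}. The Jouanolou device has the same Chow ring as the Grassmannian. In terms of the Chern roots $x$ of $P$, its component of degree $nt$ is freely generated by $s_{(t^n)}(x)$, and the other Schur polynomials of this degree vanish. By the splitting principle, the Chern roots of $S(P)$ are $w_1(x),\ldots,w_N(x)$. The component of degree $nt$ of $c(S(P))^{-1}$ is therefore $\pm h_{nt}(w_1(x),\ldots,w_N(x))$. It is non-zero by Lemmas~\ref{gauss} and~\ref{rank}.

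If $S(P)$ has $N+j$ generators, then $c(S(P))^{-1}$ is the total Chern class of a bundle of rank $j$. Hence $j\geq nt$.
\end{proof}

\appendix
\section{Basic facts on motivic spaces}\label{facts}

Here we state the results from motivic homotopy theory used above. The base $B$ is either $\Spec\Q$ or a smooth separated $\Z$-scheme of finite type. The $\infty$-category $\cc H(B)$ consists of the $\Aff^1$-invariant Nisnevich sheaves of spaces on smooth $B$-schemes.

\begin{itemize}
\item[(A1)] Mapping spaces out of smooth schemes satisfy Zariski descent, and torsors under vector bundles are equivalences in $\cc H(B)$. For a smooth morphism $p:B'\to B$, the functor $p^*$ is induced by restriction of presheaves. It has a left adjoint which takes a smooth $B'$-scheme to the same scheme over $B$. Equivalences can be tested on a Zariski cover of $B$. Motivic equivalences of presheaves are stable under finite products and homotopy colimits. See~\cite{MV} and~\cite[Appendix~C]{Ho}. One obtains the same category from the site of affine schemes that are smooth over $B$~\cite[\S3.3]{AHW}.

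\item[(A2)] For smooth $\Z$-schemes $U,V$ of finite type \cite[Appendix~C]{Ho},
\[
 \operatorname{colim}_n\Map_{\cc H(\Z)}(U[1/n],V)\simeq\Map_{\cc H(\Q)}(U_{\Q},V_{\Q}).
\]

\item[(A3)] For a smooth affine $\Z$-scheme $X$, the isomorphism classes of vector bundles of rank $k$ on $X$ correspond bijectively to the homotopy classes of maps $X\to B\GL_k$ in $\cc H(\Z)$. This is the representability theorem of Asok, Hoyois and Wendt~\cite{AHW}.

\item[(A4)] There are pointed equivalences $\Aff^c\setminus0\simeq S^{c-1}\wedge\Gm^{\wedge c}$ over $\Z$~\cite[\S3.2]{MV}.

\item[(A5)] Work over $\Q$, and let $\cc X$ be a pointed $\Aff^1$-connected space. Then $[\Gm^{\wedge c},\cc X]_*$ is trivial, and
\[
 [S^j\wedge\Gm^{\wedge c},\cc X]_*\cong(\pi_j^{\Aff^1}\cc X)_{-c}(\Q),\qquad j\geq1,
\]
where the subscript $-c$ denotes $c$-fold contraction~\cite[Theorem~6.13]{Mo}. For $j\geq2$ the sheaves $\pi_j^{\Aff^1}\cc X$ are strictly $\Aff^1$-invariant, and contraction is exact on such sheaves~\cite[Lemma~7.33]{Mo}. For $d\geq2$ there is an isomorphism
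\[
 K_1^{MW}(\Q)\cong[S^d\wedge\Gm^{\wedge d},S^d\wedge\Gm^{\wedge(d+1)}]_*
\]
which takes $[u]$ to the smash product of the identity with $u:S^0\to\Gm$~\cite[Corollary~6.43]{Mo}.

\item[(A6)] Let $d\geq2$. Over $\Q$, the variety $V$ of $N\times(N+d)$ matrices of rank $N$ is $\Aff^1$-$(d-1)$-connected, and $\iota:\Aff^{d+1}\setminus0\to V$ induces an epimorphism on $\pi_d^{\Aff^1}$. Indeed, $V\simeq\SL_{N+d}/\SL_d$, and for $k>d$ there are $\Aff^1$-fibre sequences~\cite{We}
\[
 \SL_{k-1}/\SL_d\longrightarrow\SL_k/\SL_d\longrightarrow\Aff^k\setminus0.
\]
The base is $\Aff^1$-$(k-2)$-connected~\cite[Theorem~6.38]{Mo}, and both claims follow by induction on $N$.

\item[(A7)] For a field $F$, the abelian group $K_1^{MW}(F)$ is generated by the symbols $[a]$, $a\in F^\times$. The elements $\langle a\rangle=1+\eta[a]$ define an action of $F^\times/F^{\times2}$ on it. One has $[1]=0$ and
\begin{gather*}
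 [ab]=[a]+\langle a\rangle[b]=[b]+\langle b\rangle[a],\qquad\langle a\rangle[a]=\langle-1\rangle[a],\\
 \langle1-a\rangle[a]=[a]\quad(a\neq1).
\end{gather*}
The last identity comes from the Steinberg relation. See~\cite[\S3.1]{Mo}.
\end{itemize}

\section{Further examples and questions}\label{further}

The first two examples below are the cases singled out in~\cite[\S1.4]{FLMS}.

\subsection*{Endomorphism algebras}
For $P$ of rank $n$ with $n+t$ generators over any ring, Theorem~\ref{generation} shows that the module $\End P$ has $n^2+nt$ generators. If $n\geq2$ and $t$ is even, this is optimal by Theorem~\ref{attained}.

\subsection*{A line bundle and its dual}
For an invertible module $L$ with $1+t$ generators, the optimal bound on $\gen(L\oplus L^\vee)$ is $2+2\lfloor t/2\rfloor$. For even $t$ this follows from Theorems~\ref{generation} and~\ref{attained}. For odd $t$ the lower bound comes from $t-1$. For the upper bound, choose a surjection $\pi:R^{t+1}\to L$ and an invertible alternating matrix $\Theta$ of size $t+1$. Then $\Theta\pi^\vee:L^\vee\to R^{t+1}$ is a split injection, and $\pi\Theta\pi^\vee=0$. So $L^\vee$ is a direct summand of $\ker\pi$, and $L\oplus L^\vee$ is a direct summand of $R^{t+1}$.

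\subsection*{What remains open}
For a non-exceptional functor and odd $t$, our results place the optimal bound between $N+n(t-1)$ and $N+nt$. They do not determine it for every non-polynomial functor.

The generators we obtain are sections on a Jouanolou device of $Y$, and they need not descend to $Y$. Thus the proof does not decide whether $S(Q)$, for polynomial $S$, is generated by $N+nt$ global sections on $\Gr(n,n+t)$ over $\Z$. This is the non-affine version of the conjecture of~\cite{FLMS}.

\end{document}
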